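\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,geometry,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Short proofs of large time unimodality\\ for classical and free Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Hasebe and Ueda that Brownian motion with a subgaussian initial distribution, and free Brownian motion with a compactly supported one, are unimodal in large time. In each case we apply Jensen's inequality at a single local minimum. This also gives optimal constants, and answers a question of Hasebe and Ueda in the free case. The Cauchy process is treated in the same way.
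\end{abstract}

\tableofcontents

\section{Introduction}

A probability measure $\mu$ on $\R$ is called {\it unimodal} when it can be written as
\begin{equation}
\mu(dx)=\mu(\{m\})\delta_m+p(x)\,dx,
\end{equation}
where $p$ is non-decreasing to the left of the point $m$ and non-increasing to its right. Selfdecomposable laws have this property both in classical probability \cite{Yam} and in free probability \cite{HT}, and free L\'evy processes with boundedly supported L\'evy measure acquire it in large time \cite{HS}. Hasebe and Ueda \cite{HU} studied classical and free Brownian motions started from a distribution $\mu$. Their laws at time $t>0$ are $\mu*N(0,t)$ and $\mu\boxplus S(0,t)$, where $N(0,t)$ and $S(0,t)$ are the centered normal and semicircle distributions of variance $t$, and $\boxplus$ is free additive convolution \cite{BV}. When the support of $\mu$ has finite diameter $D_\mu$, they showed that $\mu\boxplus S(0,t)$ is unimodal from time $4D_\mu^2$ on, and they raised the following question.

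\begin{problem}[{\cite[Section 3.1]{HU}}]\label{prob}
How far can the constant $4$ be lowered?
\end{problem}

The purpose of this paper is to give simpler proofs of both the free and the classical main theorem of \cite{HU}. We state them with the constants that our proofs produce.

\begin{theorem}\label{main-free}
\begin{enumerate}[\rm(1)]
\item If $\mu$ has compact support and $t\ge D_\mu^2$, then $\mu\boxplus S(0,t)$ is unimodal.
\item Every Borel function $f\colon\R\to[0,\infty)$ is integrable with respect to some probability measure $\mu$ for which $\mu\boxplus S(0,t)$ is unimodal at no time $t>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main-classical}
\begin{enumerate}[\rm(1)]
\item If $\epsilon>0$, $\alpha:=\int e^{\epsilon x^2}\,d\mu(x)<\infty$ and $t\ge(\log\alpha+\frac12)/\epsilon$, then $\mu*N(0,t)$ is unimodal.
\item There is a probability measure $\mu$ for which $\mu*N(0,t)$ is unimodal at no time $t>0$, and such that, for every $A>0$, the integral $\int e^{A|x|^p}\,d\mu(x)$ is finite for $0<p<2$ and infinite for $p=2$.
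\end{enumerate}
\end{theorem}

In \cite{HU} the two thresholds are $4D_\mu^2$ and $36\log(2\alpha)/\epsilon$. Since $\alpha\ge1$, the statements above contain the original ones. They are proved in Sections \ref{sec:free} and \ref{sec:classical}. The new constants cannot be lowered (Example \ref{ex:free} and Remark \ref{rem:sharp}); in particular, the optimal constant in Problem \ref{prob} is $1$.

The proofs in \cite{HU} follow the shape of a function along the whole line, showing that it increases on the left, is concave in the middle and decreases on the right. In the classical case this requires splitting the first two derivatives into positive and negative parts, and estimating the four resulting integrals by truncation and tail bounds. We look at one point only. A failure of unimodality produces a local minimum, where the conditions on the first and second derivatives hold {\it together}. They say that a reweighted copy of $\mu$ is centered at that point and has large variance, and this contradicts the hypothesis in a few lines. No division into regions, truncation or tail estimate is needed. The saving is greatest in the classical case. The free proof in \cite{HU} is already fairly short; here we remove its case distinction, its counting of level sets and its use of real analyticity. As in \cite{HU}, the input from free probability is Biane's density formula \cite{Bia}.

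For compactly supported $\mu$ there is a well-known short route in the classical case: $\mu*N(0,t)$ eventually becomes log-concave \cite{LV} (see \cite[Proposition 4.5]{Boz} for the sharp unimodality threshold in terms of the diameter). That route cannot give Theorem \ref{main-classical}, because no tail condition implies eventual log-concavity, as Brigati and Pedrotti showed \cite{BP}.

Section \ref{sec:Cauchy} applies our method to the Cauchy process.

\section{Preliminaries}

Throughout, $\mu$ is a probability measure on $\R$ and $t>0$. The kernels that we differentiate have bounded derivatives, so differentiation under the integral sign is always allowed.

\subsection{Density of free convolution with a semicircle distribution}

For $R\ge0$ and $u\in\R$, put
\begin{equation}
\xi_R(u):=\int_\R\frac{d\mu(x)}{(x-u)^2+R^2}\in(0,\infty],
\qquad
v_t(u):=\inf\Bigl\{R\ge0:\xi_R(u)\le\frac1t\Bigr\}.
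\end{equation}
As $\xi_R(u)$ is continuous and strictly decreasing in $R$, we have
\begin{equation}\label{compare}
v_t(u)>R\iff\xi_R(u)>\frac1t,
\qquad\qquad
v_t(u)<R\ \Longrightarrow\ \xi_R(u)<\frac1t .
\end{equation}

\begin{theorem}[Biane \cite{Bia}]\label{Biane}
The function $v_t$ is continuous, and there is a homeomorphism $\psi_t$ of $\R$ such that $\mu\boxplus S(0,t)$ has the density $(\pi t)^{-1}\,v_t\circ\psi_t^{-1}$.
\end{theorem}

\subsection{A criterion for unimodality}

A {\it valley} of a function $g\colon\R\to\R$ is a triple $a<b<c$ with $g(b)<\min\{g(a),g(c)\}$. If $g$ is continuous, minimizing it over $[a,c]$ then gives a local minimum point $u$ with $g(u)\le g(b)$. The following fact is standard.

\begin{lemma}\label{valley}
A distribution with a continuous density $p$ is unimodal if and only if $p$ has no valley.
\end{lemma}
\begin{proof}
A continuous function that is first non-decreasing and then non-increasing has no valley. Conversely, if $p$ has no valley, then each nonempty set $\{p\ge h\}$ with $h>0$ is a closed interval of length at most $1/h$. Hence $p$ attains its maximum at some $m$. For $a<b<m$ we get $p(b)\ge\min\{p(a),p(m)\}=p(a)$, and the right of $m$ is handled symmetrically.
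\end{proof}

Homeomorphisms of $\R$ are monotone, so by Theorem \ref{Biane} the law $\mu\boxplus S(0,t)$ is unimodal exactly when $v_t$ has no valley.

\section{Free Brownian motion with initial distribution}\label{sec:free}

We begin with Theorem \ref{main-free} (1). The use of $\xi_R$ at a fixed height $R$ comes from \cite{HU}.

\begin{theorem}\label{free}
If $\mu$ has compact support and $t\ge D_\mu^2$, then $\mu\boxplus S(0,t)$ is unimodal.
\end{theorem}

\begin{proof}
Suppose that $v_t$ has a valley $a<b<c$, and choose $R$ with $v_t(b)<R<\min\{v_t(a),v_t(c)\}$. By \eqref{compare}, $\xi_R(b)<1/t<\min\{\xi_R(a),\xi_R(c)\}$. So $\xi_R$ has a local minimum point $u$ with $\xi_R(u)<1/t$. Writing $q(x):=(x-u)^2+R^2$, we have
\begin{equation}\label{derivatives}
\xi_R'(u)=\int_\R\frac{2(x-u)}{q(x)^2}\,d\mu(x)=0,
\qquad
\xi_R''(u)=\int_\R\frac{6(x-u)^2-2R^2}{q(x)^3}\,d\mu(x)\ge0 .
\end{equation}
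Let $X$ be a random variable whose law is proportional to $q^{-2}\,d\mu$, and put $Y:=X-u$, $Q:=Y^2+R^2$ and $s:=\E Y^2$. Then \eqref{derivatives} says that $\E Y=0$ and $\E[R^2/Q]\le3/4$. Jensen's inequality gives $R^2/(s+R^2)\le3/4$. Thus
\begin{equation}\label{variance}
\E Y=0,\qquad R^2\le3s,
\end{equation}
and in particular $0<s\le\E Q\le4s$. With $Y'$ an independent copy of $Y$, we obtain
\begin{equation}\label{chain}
t<\frac1{\xi_R(u)}=\frac{\E Q^2}{\E Q}
=\E Q+\frac{\Var Q}{\E Q}
\le4s+\frac{\E Y^4-s^2}{s}
=\frac{\E(Y-Y')^4}{\E(Y-Y')^2}\le D_\mu^2,
\end{equation}
since $\E(Y-Y')^4=2\E Y^4+6s^2$, $\E(Y-Y')^2=2s$ and $|Y-Y'|\le D_\mu$. This contradicts the hypothesis.
\end{proof}

\begin{remark}
For the original constant $4$ one can stop at \eqref{derivatives}. The first relation places $u$ in the convex hull of $\supp(\mu)$, so $|x-u|\le D_\mu$ on the support. The second then forces $R^2\le3D_\mu^2$. Hence $q\le4D_\mu^2$ on the support, and $t<1/\xi_R(u)\le4D_\mu^2$. These are the two estimates of \cite{HU}, used at one point. The gain in \eqref{chain} comes from an elementary bound on the fourth central moment of a bounded variable; see \cite{SKSK} for inequalities of this kind.
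\end{remark}

\begin{example}[\cite{HU}]\label{ex:free}
Let $\mu=\frac12(\delta_{-1}+\delta_1)$ and $1<t<4=D_\mu^2$. For $R=\sqrt{t-1}$ we have $\xi_R(0)=1/t$, $\xi_R'(0)=0$ and $\xi_R''(0)=(8-2t)/t^3>0$. By \eqref{compare}, $v_t(0)\le R<v_t(\pm h)$ for small $h>0$, so $\mu\boxplus S(0,t)$ is not unimodal. Hence the constant $1$ in Theorem \ref{free} is optimal, which settles Problem \ref{prob}. (The arXiv version of \cite{HU} infers the lower bound $2$ from this example, but the ratio is $4/D_\mu^2=1$.)
\end{example}

For the counterexamples we specialize the constructions of Hasebe and Ueda, who credit the idea of widely spaced atoms to Huang and also refer to \cite{HS}. Given positive weights $w_n$ of sum $1$, put
\begin{equation}\label{atoms}
\mu:=\sum_{n\ge1}w_n\delta_{2^n},\qquad b_n:=3\cdot2^{n-2}\quad(n\ge2).
\end{equation}
The point $b_n$ is at distance $2^{n-2}$ from $\supp(\mu)$. The next statement is Theorem \ref{main-free} (2).

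\begin{proposition}
Given $f\colon\R\to[0,\infty)$, take $w_n$ proportional to $2^{-n}/(1+f(2^n))$ in \eqref{atoms}. Then $\int f\,d\mu<\infty$, and $\mu\boxplus S(0,t)$ is unimodal at no time $t>0$.
\end{proposition}
\begin{proof}
Integrability is clear. At an atom $\xi_0=\infty$, so $v_t>0$ there. For large $n$ we have $\xi_0(b_n)\le4^{2-n}\le1/t$, so $v_t(b_n)=0$. Thus $2<b_n<2^n$ is a valley of $v_t$.
\end{proof}

\section{Classical Brownian motion with initial distribution}\label{sec:classical}

Up to a constant factor, the density of $\mu*N(0,t)$ is
\begin{equation}
f_t(u):=\int_\R e^{-\frac{(x-u)^2}{2t}}\,d\mu(x).
\end{equation}

\begin{example}\label{ex:classical}
For $\mu=\frac12(\delta_{-1}+\delta_1)$ we have $f_t(u)=e^{-(u^2+1)/(2t)}\cosh(u/t)$. This function is even and $(\log f_t)''(0)=t^{-2}-t^{-1}$, so it has a valley when $t<1$.
\end{example}

With infinitely many atoms a valley can be present at all times. This gives Theorem \ref{main-classical} (2). It is enough to compare three values of $f_t$.

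\begin{proposition}
Take $w_n=ce^{-4^n/n}$ in \eqref{atoms}, where $c$ normalizes the sum. For every $A>0$, the integral $\int e^{A|x|^p}\,d\mu(x)$ is finite for $0<p<2$ and infinite for $p=2$. Moreover, $\mu*N(0,t)$ is unimodal at no time $t>0$.
\end{proposition}
\begin{proof}
The integral equals $c\sum_n\exp(A2^{np}-4^n/n)$, which proves the first claim. For fixed $t$ and large $n$,
\[
f_t(b_n)\le e^{-4^n/(32t)}<w_n\le\min\{f_t(2),f_t(2^n)\},
\]
so $f_t$ has a valley.
\end{proof}

We now prove Theorem \ref{main-classical} (1).

\begin{theorem}\label{classical}
Let $\epsilon>0$ and $\alpha:=\int e^{\epsilon x^2}\,d\mu(x)<\infty$. If $\epsilon t\ge\log\alpha+\frac12$, then $\mu*N(0,t)$ is unimodal.
\end{theorem}

\begin{proof}
Otherwise $f_t$ has a local minimum point $u$. Consider the probability measure
\[
d\nu(x):=f_t(u)^{-1}e^{-\frac{(x-u)^2}{2t}}\,d\mu(x).
\]
The relations $f_t'(u)=0$ and $f_t''(u)\ge0$ read $\int(x-u)\,d\nu=0$ and $\int(x-u)^2\,d\nu\ge t$. Hence $\int x^2\,d\nu\ge u^2+t$, and Jensen's inequality for $\nu$ gives
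\begin{equation}\label{Jensen1}
\log\frac{\alpha}{f_t(u)}=\log\int_\R e^{\epsilon x^2+\frac{(x-u)^2}{2t}}\,d\nu(x)\ge\epsilon(u^2+t)+\frac12 .
\end{equation}
By the hypothesis on $t$, it follows that $-\log f_t(u)\ge\epsilon u^2+1$.

On the other hand, put $\sigma:=(\int x^2\,d\mu)^{1/2}$. Jensen's inequality for $\mu$ gives $\epsilon\sigma^2\le\log\alpha$, so $\frac1{2\epsilon}+\sigma^2\le t$. By Jensen's inequality again and the Cauchy--Schwarz inequality,
\begin{equation}\label{Jensen2}
-\log f_t(u)\le\int_\R\frac{(x-u)^2}{2t}\,d\mu(x)
\le\frac{(|u|+\sigma)^2}{2t}
\le\frac{(2\epsilon u^2+1)(\frac1{2\epsilon}+\sigma^2)}{2t}
\le\epsilon u^2+\frac12 .
\end{equation}
The two bounds are incompatible.
\end{proof}

\begin{remark}
The ingredients are familiar. Expressing the derivatives of $f_t$ through the mean and variance of $\nu$ is standard; see \cite[Section 2]{BP}. The step \eqref{Jensen1} is a form of the Gibbs (Donsker--Varadhan) entropy inequality, and with $\epsilon=0$ it is the device by which Jiang and Zhang \cite{JZ} bound $f_t''/f_t$ in terms of $-\log f_t$. What we add is to use it at a critical point. There $\nu$ has mean $u$, which supplies the term $\epsilon u^2$ in \eqref{Jensen1} and makes it unnecessary to locate $u$.
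\end{remark}

\begin{remark}\label{rem:sharp}
If Theorem \ref{classical} holds under the condition $\epsilon t\ge A\log\alpha+B$ with universal constants $A$ and $B$, then $A\ge1$ and $B\ge\frac12$.

Indeed, in Example \ref{ex:classical} we have $\log\alpha=\epsilon$, so $A+B/\epsilon\ge1$ for all $\epsilon>0$, and hence $A\ge1$. Next take $\epsilon=1$, $t<\frac12$ and $1<\gamma<\frac1{2t}$, and let $\mu=(1-w)\delta_0+w\delta_a$ with $w=e^{-\gamma a^2}$. For large $a$,
\[
f_t(a-1)\le e^{-\frac{(a-1)^2}{2t}}+we^{-\frac1{2t}}<w\le\min\{f_t(0),f_t(a)\},
\]
so $t<A\log\alpha+B$. Since $\alpha\to1$ as $a\to\infty$, we get $B\ge t$ for every $t<\frac12$.
\end{remark}

\section{Cauchy process with initial distribution}\label{sec:Cauchy}

Let $C_t$ be the Cauchy distribution with density $t/(\pi(x^2+t^2))$. The density of $\mu*C_t$ is $t\xi_t/\pi$, so the computation of Section \ref{sec:free} applies to it. The next result is proved in \cite[Section 5.1]{HU} with $20$ in place of $4$.

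\begin{theorem}
If $\beta:=\int|x|^3\,d\mu(x)<\infty$ and $t\ge4\beta^{1/3}$, then $\mu*C_t$ is unimodal.
\end{theorem}
\begin{proof}
By scaling we may assume $t=1$ and $\beta\le1/64$. Suppose that $\xi_1$ has a local minimum point $u$, and put $q(x):=(x-u)^2+1$ and $r:=(u^2+\frac13)^{1/2}$. The derivation of \eqref{variance} from \eqref{derivatives} did not use compact support. With $R=1$ it gives $\E X^2\ge r^2$, that is, $\int(x^2-r^2)q^{-2}\,d\mu\ge0$. We claim that
\begin{equation}\label{pointwise}
\frac{r^2(x^2-r^2)}{q(x)^2}\le|x|^3+\frac{3x^2-1}{25},\qquad x\in\R .
\end{equation}
If $|x|\ge r$, then $x^2-r^2\le x^2-u^2\le2|x||x-u|\le|x|q(x)^2$, so the left side is at most $|x|^3$, while $3x^2\ge1$. If $|x|<r$, then $q(x)\le1+2u^2+2x^2\le5r^2$, so the left side, being negative, is at most $(x^2/r^2-1)/25\le(3x^2-1)/25$. Integrating \eqref{pointwise} and using $\int x^2\,d\mu\le\beta^{2/3}$, we find $1\le25\beta+3\beta^{2/3}\le37/64$, a contradiction.
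\end{proof}

\end{document}
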